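\documentclass[a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cSet}{\mathrm{cSet}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\Extr}{\mathrm{Extr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cube}[1]{\{0,1\}^{#1}}

\title{From Nilspaces to Kan Complexes via Parallel Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

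\begin{document}
\maketitle

\begin{abstract}
Bihlmaier and Ruoff proved that there is a limit preserving functor from
(condensed) cubesets to (condensed) simplicial sets, faithful on concrete
objects, which turns nilspaces into Kan complexes and structure groups into
homotopy groups. We give a short proof of this theorem by means of a different
functor, whose $n$-simplices are the $(n+1)$-tuples of pairwise parallel
$n$-cubes.

The combinatorial core of the argument is a single lemma, which shows that a
simplicial horn is a cubical corner.
\end{abstract}

\section{Introduction}

Nilspaces, introduced by Antol\'in Camarena and Szegedy \cite{ACS} following
work of Host and Kra \cite{HK}, are defined by a filling condition that
resembles the Kan condition. Bihlmaier and Ruoff \cite{BR} recently turned this
resemblance into a theorem. The aim of this text is to give a short proof of
their result, which reads as follows.

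\begin{theorem*}
Condensed cubesets admit a functor $P^\ast$ to condensed simplicial sets that
preserves limits, is faithful on concrete objects, and has the following
properties for every concrete fibrant $X$.
\begin{enumerate}[(i)]
\item $P^\ast X$ is a condensed Kan complex.
\item The condensed set of ergodic components of $X$ is naturally isomorphic
to $\pi_0(P^\ast X)$.
\item For every $n\ge1$ and every point $p$ of $X$, the $n$-th condensed
structure group of $(X,p)$ is naturally isomorphic to $\pi_n(P^\ast X,p)$.
\end{enumerate}
\end{theorem*}

The only earlier proof we know of is the one in \cite{BR}. It uses a functor
$K^\ast$ whose $n$-simplices are families of points indexed by the non-empty
subsets of $[n]$, subject to conditions coming from the \emph{degenerable
formal cubes}. These cubes are classified and shown to be generated by two
families $C_n$ and $D_n$. A further generation theorem, for the faces of
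$C_{n+1}$, then makes it possible to fill horns.

Our functor needs neither a classification nor a generation theorem. It is not
isomorphic to $K^\ast$ (an edge of $P^\ast X$ consists of four points of $X$,
an edge of $K^\ast X$ of three), and we make no claim about $K^\ast$ itself.
Like $K^\ast$, it also preserves fibrations and compactness and sends $s$-step
nilspaces to $s$-groupoids, see Proposition~\ref{prop:complements} and
Corollary~\ref{cor:condensed}. No result of \cite{BR} is used.

\subsection{An outline of the construction}

The condensed statement follows pointwise from the discrete one,
Theorem~\ref{thm:main}. So let $X$ be a concrete fibrant cubeset. We attach
three simplicial sets to it.

The first one, $TX$, has the $n$-cubes of $X$ as its $n$-simplices. The $i$-th
face of a cube is its restriction to $[x_i=x_{i+1}]$, where $x_0=0$ and
$x_{n+1}=1$. Any $n$ of these $n+1$ subsets cover all vertices of the cube but
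one, and we show in Lemma~\ref{lem:horn-corner} that a horn in $TX$ is a
corner in $X$. Hence $TX$ is a Kan complex. It has the wrong homotopy groups,
however: an edge is determined by its endpoints, so $\pi_1$ always vanishes.

Call two $n$-cubes \emph{parallel} if they are opposite faces of an
$(n+1)$-cube. The second simplicial set, $QX$, is the quotient of $TX$ by
parallelism. It has the right homotopy groups, but it forgets the points of
$X$.

The third one restores the points. Its $n$-simplices are
\[
  P^\ast_nX=\{(c_0,\dots,c_n)\in X(n)^{n+1}\mid
  \text{the $c_j$ are pairwise parallel}\},
\]
and $d_i$ deletes $c_i$ and takes the $i$-th face of the other entries. The
boundary of a simplex thus records all faces of $c_j$ except the $j$-th. In
other words, \emph{a boundary in $P^\ast X$ consists of $n+1$ horns in $TX$}.
These can be filled independently, which makes $P^\ast X\to QX$ a trivial
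fibration. The theorem follows quickly from this.

\subsubsection*{The example of an abelian group}

Let $A$ be an abelian group and $X=\mathcal D_1(A)$ the nilspace whose
$n$-cubes are the maps $x\mapsto t+\sum_ix_ia_i$ with $t,a_i\in A$. Two cubes
are parallel exactly if they have the same linear part $(a_1,\dots,a_n)$. On
linear parts, $d_0$ deletes $a_1$, $d_n$ deletes $a_n$, and every other $d_i$
replaces $a_i,a_{i+1}$ by their sum. So $QX$ is the nerve of $A$.

\subsection{Nilspaces and Kan Complexes}

We fix the terminology on both sides, referring to \cite{BRcat,Can,GMV} and to
\cite{GJ} for background.

\begin{definition}\leavevmode
\begin{enumerate}[(i)]
\item The category $\square$ has the objects $\cube n$ for $n\ge0$. Its
morphisms are the maps all of whose components have the form $0$, $1$, $x_i$
or $1-x_i$. A \emph{cubeset} is a presheaf $X$ on $\square$. We write $X(n)$
for its set of $n$-cubes, $\square^n$ for the representable cubesets and
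$\cSet$ for the category of cubesets.
\item A cubeset $X$ is \emph{concrete} if its cubes are determined by their
vertices. We then view $X(n)$ as a set of maps $\cube n\to X(0)$. If $S$ is
the image of an injective morphism $\phi$ of $\square$, we say that a map $f$
is \emph{a cube on $S$} if $f\circ\phi$ is a cube. This depends only on $S$.
\item Let $X$ be concrete, $n\ge1$ and $v\in\cube n$. A \emph{corner} is a map
$\cube n\setminus\{v\}\to X(0)$ that is a cube on each of the $n$ faces
$[x_j\ne v_j]$. We call $X$ \emph{fibrant}, or a \emph{nilspace}, if every
corner extends to a cube. As flips of coordinates are morphisms, it makes no
difference to require this only for $v=(1,\dots,1)$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:structure}
Let $X$ be a concrete cubeset, which in (ii) and (iii) is also fibrant.
\begin{enumerate}[(i)]
\item For $c,c'\colon\cube n\to X(0)$ let $[c,c']$ be the map on $\cube{n+1}$
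with $(x,0)\mapsto c(x)$ and $(x,1)\mapsto c'(x)$. We call $c$ and $c'$
\emph{parallel}, and write $c\parallel c'$, if $[c,c']$ is a cube. In this
case $c$ and $c'$ are cubes as well.
\item The \emph{ergodic components} of $X$ are the parallelism classes of
$0$-cubes.
\item Let $p\in X(0)$ and $n\ge1$. An $n$-cube is \emph{based} if it has the
value $p$ away from $(1,\dots,1)$, and its value at that vertex is its
\emph{tip}. The \emph{structure group} $A_n(X,p)$ consists of the based
$n$-cubes modulo parallelism. Its neutral element is the class of the constant
cube. To multiply the classes with tips $a$ and $a'$, complete the
$(n+1)$-corner with value $a$ at $(1,\dots,1,0,1)$, value $a'$ at
$(1,\dots,1,1,0)$ and value $p$ elsewhere. The new value $a''$ at
$(1,\dots,1)$ is the tip of a cube representing the product.
\end{enumerate}
\end{definition}

This is the description of the structure groups in \cite[Section~3.3]{BRcat},
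from which the proof in \cite{BR} starts as well. On the simplicial side we
use the following textbook facts \cite[Chapter~I, in particular
Section~7]{GJ}.

\begin{enumerate}
\item[(F1)] A \emph{trivial fibration} is a map with the right lifting
property against $\partial\Delta^n\subset\Delta^n$ for all $n\ge0$. It has the
right lifting property against every inclusion, and hence a section. A trivial
fibration between Kan complexes induces isomorphisms on $\pi_0$ and on all
homotopy groups.
\item[(F2)] Let $(Y,\ast)$ be a pointed Kan complex and $n\ge1$. The elements
of $\pi_n(Y,\ast)$ are represented by \emph{spheres}, that is, $n$-simplices
all of whose faces are $\ast$. For spheres $s,s',s''$, an $(n+1)$-simplex with
faces $(\ast,\dots,\ast,s,s'',s')$ exhibits $s''$ as a product of $s$ and
$s'$. A sphere $s$ represents the neutral element if and only if there is an
$(n+1)$-simplex with faces $(\ast,\dots,\ast,s)$.
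\end{enumerate}

\subsubsection*{Acknowledgments}

Several ingredients come from earlier work. From \cite{BR} we take the plan of
mapping out of a cosimplicial cubeset and the pointwise passage to condensed
objects. The step in Lemma~\ref{lem:horn-corner} that trades a face for an
adjacent one by gluing with a diagonal appears in \cite[Section~2.4]{BR}, and
corners containing diagonals are also studied in \cite{BRcat}. The functor
$\Delta\to\square$ behind $TX$ comes from Joyal's duality between ordinals and
intervals. Barton observed that restriction along it is the triangulation of
cartesian cubical sets, see \cite[Section~6.1]{ACCRS}. Parallelism as an
equivalence relation goes back to \cite{HK}.

\subsubsection*{Disclosure of AI Usage}

This text, including its proofs, was produced by an AI model.

\section{Cubical Combinatorics}

Throughout this section, $X$ is a concrete fibrant cubeset.

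\subsection{Parallel Cubes}

The first lemma is the classical gluing property \cite[Lemma~2.2]{ACS},
\cite[Lemma~3.1.7]{Can}. We include the usual proof.

\begin{lemma}\label{lem:gluing}
Parallelism is an equivalence relation on $X(n)$, and it is preserved by
precomposition with morphisms of $\square$.
\end{lemma}

\begin{proof}
The last claim holds because $[c\phi,c'\phi]=[c,c']\circ(\phi\times\id)$.
Reflexivity and symmetry follow by precomposing with a projection and a flip.

Let $c\parallel c'$ and $c\parallel c''$. Define $f$ on
$\cube n\times\{00,10,01\}$ by $c$, $c'$ and $c''$, respectively. The domain
of $f$ is downward closed in $\cube{n+2}$, and $f$ is a cube on
$\{y\mid y\le z\}$ for each $z$ in the domain. If $z$ is a minimal vertex
outside the domain, then $f$ is a corner on $\{y\mid y<z\}$, and completing
this corner preserves both properties. Repeating this, we extend $f$ to a
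cube. Its restriction along $(x,t)\mapsto(x,1-t,t)$ is $[c',c'']$.
\end{proof}

\subsection{Cubes as Simplices}

We extend every point $x=(x_1,\dots,x_n)\in\cube n$ by
\[
  x_0=0\quad\text{and}\quad x_{n+1}=1,
\]
and so view it as a map $[n+1]\to\{0,1\}$. For $\alpha\colon[m]\to[n]$ in
$\Delta$, let $\alpha^\vee(j)$ be the number of $i\in[m]$ with $\alpha(i)<j$.
The map $\alpha^\vee\colon[n+1]\to[m+1]$ preserves both endpoints, and it is
characterized by $i<\alpha^\vee(j)\iff\alpha(i)<j$. Hence $\id^\vee=\id$ and
$(\beta\alpha)^\vee=\alpha^\vee\beta^\vee$, so the maps
\[
  \alpha_\ast\colon\cube m\to\cube n,\qquad x\mapsto x\circ\alpha^\vee
\]
define a functor $\Delta\to\square$.

\begin{definition}
Let $TX$ be the simplicial set with $T_nX=X(n)$ and
$\alpha^\ast c=c\circ\alpha_\ast$. Let $QX$ be its quotient by parallelism,
which is a simplicial set by Lemma~\ref{lem:gluing}. We write $\bar c$ for the
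class of $c$.
\end{definition}

For the coface $\delta_i\colon[n-1]\to[n]$, the map $\delta_{i,\ast}$ repeats
the entry $x_i$. Explicitly, for $c\in X(n)$ and $0<i<n$,
\[
  d_0c(x)=c(0,x),\qquad
  d_ic(x)=c(x_1,\dots,x_i,x_i,\dots,x_{n-1}),\qquad
  d_nc(x)=c(x,1).
\]
Thus $\delta_{i,\ast}$ is injective with image
\[
  H_i=[x_i=x_{i+1}]\subset\cube n,\qquad 0\le i\le n.
\]
For $i<l$ we have $\delta_{l,\ast}x\in H_i$ if and only if $x_i=x_{i+1}$. So
for $n\ge2$, the intersection $H_i\cap H_l$ is the image of
$(\delta_l\delta_i)_\ast=(\delta_i\delta_{l-1})_\ast$.

\subsection{Horns as Corners}

Fix $n\ge1$ and $k\in[n]$. Exactly one vertex $v$ lies in none of the $H_i$
with $i\ne k$. Indeed, the conditions $v_i\ne v_{i+1}$ determine
$v_1,\dots,v_k$ from $v_0=0$, and $v_n,\dots,v_{k+1}$ from $v_{n+1}=1$. Let
$F_j=[x_j\ne v_j]$ for $1\le j\le n$ be the faces that miss $v$.

\begin{example}
Let $n=k=2$. Then $H_0=\{00,01\}$, $H_1=\{00,11\}$ and $v=10$. Gluing these two
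edges at $00$ gives the edge $F_2=\{01,11\}$, which forms a corner with
$F_1=H_0$.
\end{example}

The general case is a repetition of this step. We carry along $r$ additional
coordinates, as we will need both $r=0$ and $r=1$.

\begin{lemma}\label{lem:horn-corner}
Let $f\colon(\cube n\setminus\{v\})\times\cube r\to X(0)$ be a cube on
$H_i\times\cube r$ for all $i\ne k$. Then $f$ is a cube on $F_j\times\cube r$
for all $1\le j\le n$.
\end{lemma}

\begin{proof}
Call $S$ \emph{good} if $f$ is a cube on $S\times\cube r$. Let $0<i<n$ with
$i\ne k$, and put $(e,e')=(v_i,v_{i+1})$, so that $\{e,e'\}=\{0,1\}$. For
$(s,t)\ne(e,e')$ let $f_{st}$ be the function of the remaining coordinates
obtained from $f$ by setting $(x_i,x_{i+1})=(s,t)$. Then
\[
  F_i\text{ is good}\iff f_{e'e}\parallel f_{e'e'},\qquad
  F_{i+1}\text{ is good}\iff f_{e'e}\parallel f_{ee}.
\]
Since $H_i$ is good, we have $f_{e'e'}\parallel f_{ee}$. By
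Lemma~\ref{lem:gluing}, $F_i$ is therefore good if and only if $F_{i+1}$ is.

If $k>0$, then $F_1=H_0$ is good, and hence so are $F_1,\dots,F_k$. If $k<n$,
then $F_n=H_n$ is good, and hence so are $F_n,\dots,F_{k+1}$.
\end{proof}

\begin{proposition}\label{prop:fill}
Let $\lambda\colon\Lambda^n_k\to TX$ be a horn with faces $\lambda_i$,
$i\ne k$.
\begin{enumerate}[(i)]
\item The horn $\lambda$ has a filler.
\item If $b\in X(n)$ satisfies $d_ib\parallel\lambda_i$ for all $i\ne k$, then
$\lambda$ has a filler parallel to $b$.
\end{enumerate}
\end{proposition}

\begin{proof}
View $\lambda_i$ as a map on $H_i$. The horn relations
$d_i\lambda_l=d_{l-1}\lambda_i$ say that these maps agree on the intersections
$H_i\cap H_l$. So they combine to a map $f\colon\cube n\setminus\{v\}\to X(0)$,
and the fillers of $\lambda$ are the cubes extending $f$.

ad (i). By Lemma~\ref{lem:horn-corner} with $r=0$, the map $f$ is a corner.
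Complete it.

ad (ii). Define $g$ on $\cube{n+1}\setminus\{(v,1)\}$ by $g(x,0)=b(x)$ and
$g(x,1)=f(x)$. On $H_i\times\{0,1\}$ with $i\ne k$, it is the cube
$[d_ib,\lambda_i]$. By Lemma~\ref{lem:horn-corner} with $r=1$, it is a cube on
each $F_j\times\{0,1\}$. It is also a cube on $\cube n\times\{0\}$, so it is a
corner. A completion has the form $[b,c]$, where $c$ extends $f$.
\end{proof}

\section{Proof of the Main Theorem}

We first define the functor on all cubesets, concrete or not.

\begin{definition}
Let $G_n$ be the cubeset whose $m$-cubes are the maps $\cube m\to[n]$ that
depend on at most one coordinate. One may think of it as the complete graph on
$[n]$. The cubesets
\[
  P_n=\square^n\times G_n
\]
form a cosimplicial cubeset, where $\alpha$ acts by $\alpha_\ast$ on the first
factor and by postcomposition on the second. Define
\[
  P^\ast\colon\cSet\to\sSet,\qquad P^\ast_nX=\hom_{\cSet}(P_n,X).
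\]
\end{definition}

\begin{proposition}\label{prop:simplices}
The functor $P^\ast$ preserves limits and is faithful on concrete cubesets. If
$X$ is concrete, then $P^\ast_nX$ is the set of tuples $(c_0,\dots,c_n)$ of
pairwise parallel $n$-cubes, and
\[
  \alpha^\ast(c_0,\dots,c_n)
  =(c_{\alpha(0)}\circ\alpha_\ast,\dots,c_{\alpha(m)}\circ\alpha_\ast)
  \qquad\text{for }\alpha\colon[m]\to[n].
\]
\end{proposition}

\begin{proof}
Each $P^\ast_n$ is representable, so $P^\ast$ preserves limits. A morphism to
a concrete cubeset is the same as a map on points that sends cubes to cubes.
Since $P_0=\square^0$, we have $P^\ast_0X=X(0)$, and faithfulness follows.

A map from $P_n(0)=\cube n\times[n]$ to $X(0)$ is a tuple of maps
$c_j\colon\cube n\to X(0)$. For $j,l\in[n]$, the $(n+1)$-cube of $P_n$ given
by $(x,0)\mapsto(x,j)$ and $(x,1)\mapsto(x,l)$ is sent to $[c_j,c_l]$. By the
definition of $G_n$, every cube of $P_n$ is obtained from one of these by
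precomposition with a morphism of $\square$. So the tuple defines a morphism
if and only if $c_j\parallel c_l$ for all $j$ and $l$. The formula holds
because $\alpha$ acts on points by $(x,j)\mapsto(\alpha_\ast x,\alpha(j))$.
\end{proof}

From now on let $X$ be concrete and fibrant. Sending a tuple to the common
class of its entries defines a simplicial map $q\colon P^\ast X\to QX$, which
is natural in $X$.

\begin{proposition}\label{prop:trivial}
The map $q$ is a trivial fibration.
\end{proposition}

\begin{proof}
It is surjective on vertices, so let $n\ge1$. The $i$-th face of
$(c_j)_{j\in[n]}$ is $(d_ic_j)_{j\ne i}$. Accordingly, a map
$\partial\Delta^n\to P^\ast X$ consists of one $(n-1)$-simplex
$(c^i_j)_{j\in[n]\setminus\{i\}}$ for each $i\in[n]$, such that
\begin{equation}\label{eq:compatible}
  d_ic^l_j=d_{l-1}c^i_j\qquad\text{whenever }i<l\text{ and }j\notin\{i,l\}.
\end{equation}
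For fixed $j$, this says that $(c^i_j)_{i\ne j}$ is a horn
$\Lambda^n_j\to TX$.

Suppose that $\bar b\in Q_nX$ fills the image of this boundary, that is,
$d_ib\parallel c^i_j$ for all $i\ne j$. By Proposition~\ref{prop:fill}(ii),
the $j$-th horn has a filler $c_j$ parallel to $b$. Then $(c_0,\dots,c_n)$ is
an $n$-simplex over $\bar b$ with the given boundary.
\end{proof}

Next we determine the spheres of $QX$. Fix $p\in X(0)$ and write $\ast$ for
the constant cube with value $p$, in any dimension. Let $w_j=j\bmod 2$. The
vertex of $\cube n$ missed by $H_0,\dots,H_{n-1}$ is
\[
  w^n=(w_1,\dots,w_n)=(1,0,1,0,\dots).
\]
Flips preserve cubes and parallelism, so from now on we place the tip of a
based $n$-cube at $w^n$ instead of $(1,\dots,1)$. We write $\langle a\rangle$
for the based $n$-cube with tip $a$.

\begin{lemma}\label{lem:spheres}
For $n\ge1$ and $b\in X(n)$ the following are equivalent.
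\begin{enumerate}[(a)]
\item $d_ib\parallel\ast$ for all $i\le n$, that is, $\bar b$ is a sphere of
$QX$.
\item $d_ib\parallel\ast$ for all $i<n$.
\item $b$ is parallel to a based cube.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (a) implies (b). The based cubes are exactly the fillers of the
constant horn $\Lambda^n_n\to TX$, so (b) implies (c) by
Proposition~\ref{prop:fill}(ii). To see that (c) implies (a), we may assume
that $b$ is based. Then $d_ib=\ast$ for $i<n$, and $d_nb=b(-,1)$ is equal or
opposite to the face $b(-,1-w_n)=\ast$, hence parallel to it.
\end{proof}

Together with Proposition~\ref{prop:simplices}, the following is the discrete
version of the main theorem.

\begin{theorem}\label{thm:main}
For every concrete fibrant cubeset $X$ the following holds.
\begin{enumerate}[(i)]
\item $P^\ast X$ is a Kan complex.
\item There is a natural bijection between the ergodic components of $X$ and
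$\pi_0(P^\ast X)$.
\item For $n\ge1$ and $p\in X(0)$ there is a natural isomorphism
$A_n(X,p)\cong\pi_n(P^\ast X,p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
ad (i). A horn $\lambda\colon\Lambda^n_k\to P^\ast X$ consists of simplices
$(c^i_j)_{j\ne i}$ for $i\ne k$, subject to \eqref{eq:compatible} for
$i,l\ne k$. In particular, $(c^i_k)_{i\ne k}$ is a horn in $TX$. It has a
filler $b$ by Proposition~\ref{prop:fill}(i), and $\bar b$ fills
$q\circ\lambda$. By Proposition~\ref{prop:trivial} and (F1), $\bar b$ lifts to
a filler of $\lambda$.

Since $q$ has a section, $QX$ is a retract of $P^\ast X$ and thus a Kan
complex too. By (F1) it suffices to prove (ii) and (iii) for $QX$.

ad (ii). The vertices of $QX$ are the ergodic components of $X$. Every edge of
$QX$ is a loop, because the endpoints of a $1$-cube are parallel.

ad (iii). By Lemma~\ref{lem:spheres}, the spheres in $Q_nX$ are precisely the
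parallelism classes of based $n$-cubes, that is, the elements of $A_n(X,p)$.
Passing to homotopy classes gives a surjection
\[
  \Phi\colon A_n(X,p)\to\pi_n(QX,\bar p),
\]
which is natural in $(X,p)$.

To see that $\Phi$ is a homomorphism, take the $(n+1)$-cube of
Definition~\ref{def:structure}(iii) that exhibits $\langle a''\rangle$ as a
product of $\langle a\rangle$ and $\langle a'\rangle$. Flip its coordinates so
that $(1,\dots,1)$ moves to $(w^n,w_n)$. As $1-w_n=w_{n-1}$, the resulting
cube $u$ satisfies
\[
  u(w^{n-1},w_{n-1},w_n)=a,\qquad
  u(w^{n-1},w_n,w_{n-1})=a',\qquad
  u(w^{n-1},w_n,w_n)=a'',
\]
and has the value $p$ elsewhere. None of these three vertices lies in $H_i$
for $i\le n-2$. Only the first lies in $H_{n-1}$, and only the third lies in
$H_n$. Hence $d_iu=\ast$ for $i\le n-2$, and
\[
  d_{n-1}u=\langle a\rangle,\qquad
  d_nu=\langle a''\rangle,\qquad
  d_{n+1}u=u(-,1)\parallel u(-,w_{n-1})=\langle a'\rangle.
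\]
By (F2), the simplex $\bar u$ shows that $\Phi$ preserves the product.

Finally, suppose that the class of $\langle a\rangle$ lies in the kernel of
$\Phi$. By (F2) there is $h\in X(n+1)$ with $d_ih\parallel\ast$ for $i\le n$
and $d_{n+1}h\parallel\langle a\rangle$. Lemma~\ref{lem:spheres}, applied to
$h$, gives $d_{n+1}h\parallel\ast$. So $\langle a\rangle\parallel\ast$, and
$\Phi$ is injective.
\end{proof}

The next two properties are not part of the main theorem. They are noted for
$K^\ast$ in \cite[Section~3]{BR}, and we check that they survive the change of
functor. Recall that a map of cubesets is a \emph{fibration} if it has the
right lifting property against corner inclusions. A cubeset is
\emph{$s$-step} if its corners of dimension greater than $s$ have unique
completions, and a Kan complex is an \emph{$s$-groupoid} if the same holds for
its horns.

\begin{proposition}\label{prop:complements}\leavevmode
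\begin{enumerate}[(i)]
\item Let $g\colon X\to Y$ be a fibration between concrete cubesets in which
parallelism is transitive, for instance between nilspaces. Then $P^\ast g$ is
a Kan fibration.
\item If $X$ is an $s$-step nilspace, then $P^\ast X$ is an $s$-groupoid.
\end{enumerate}
\end{proposition}

\begin{proof}
ad (i). Lemma~\ref{lem:horn-corner} uses fibrancy only through transitivity.
So we can repeat the proof of Proposition~\ref{prop:fill}, completing the
corners relative to $g$. It shows that a horn in $TX$ has a filler over any
given filler $e$ of its image. In the situation of
Proposition~\ref{prop:fill}(ii), this filler can be chosen parallel to $b$,
provided that $e\parallel g(b)$. The proof of Proposition~\ref{prop:trivial}
then shows that $P^\ast X\to QX\times_{QY}P^\ast Y$ is a trivial fibration,
where surjectivity on vertices is the lifting property for $1$-corners. Given
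a horn $\Lambda^n_k\to P^\ast X$ and a filler $(e_j)_j$ of its image, choose
the cube $b$ in the proof of Theorem~\ref{thm:main}(i) over $e_k$, and lift
$(\bar b,(e_j)_j)$ to a filler of the horn.

ad (ii). Let $n>s$, so that two $n$-cubes agreeing away from one vertex are
equal. Let $(c_j)_j$ and $(c'_j)_j$ fill the same horn $\Lambda^n_k$. Then
$c_k$ and $c'_k$ fill the same horn of $TX$, so $c_k=c'_k$. Now let $j\ne k$.
The cubes $e=d_kc_j$ and $e'=d_kc'_j$ are both parallel to $d_kc_k$. They
agree away from one vertex, because they are points or share all their
simplicial faces but one. Comparing the $n$-cubes $[e,e]$ and $[e,e']$ gives
$e=e'$. So $c_j$ and $c'_j$ fill the same horn $\Lambda^n_j\to TX$ and are
equal.
\end{proof}

\begin{remark}
The truncations $\tau_sX$ of a nilspace $X$ form a tower of fibrations between
nilspaces. Here $\tau_sX$ is $s$-step, and $X\to\tau_sX$ induces isomorphisms
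on ergodic components and on $A_1,\dots,A_s$, see \cite{BRcat}. By
Theorem~\ref{thm:main} and Proposition~\ref{prop:complements}, $P^\ast$
carries this tower to a Postnikov tower of $P^\ast X$.
\end{remark}

\section{Condensed Enrichment}

We use the conventions of \cite[Section~4]{BRcat} and \cite[Section~4]{BR}.
Fix a strong limit cardinal $\kappa$ and let $\Extr$ be the category of
$\kappa$-small extremally disconnected compact Hausdorff spaces. Condensed
cubesets and condensed simplicial sets are the functors from $\Extr^\op$ to
$\cSet$ and to $\sSet$ that preserve finite products. Such a functor is
concrete, fibrant or a Kan complex if all its values are. Limits, ergodic
components, structure groups and homotopy groups are formed pointwise. Here a
point $p$ is a point of the value on the one-point space, and by restriction
it gives a point $p_E$ of the value on each $E\in\Extr$.

\begin{corollary}\label{cor:condensed}
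The formula $(P^\ast X)(E)=P^\ast(X(E))$ defines a functor from condensed
cubesets to condensed simplicial sets with all the properties stated in the
theorem of the introduction. Moreover, if $X$ is concrete and levelwise
quasicompact and quasiseparated (qcqs), then $P^\ast X$ is levelwise qcqs.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:simplices}, $E\mapsto P^\ast(X(E))$ preserves finite
products, so the functor is well defined. Preservation of limits, faithfulness
on concrete objects and the Kan property are checked on each $E$, where they
hold by Proposition~\ref{prop:simplices} and Theorem~\ref{thm:main}(i). The
isomorphisms
\[
  A_n(X(E),p_E)\cong\pi_n(P^\ast(X(E)),p_E)
\]
of Theorem~\ref{thm:main}(iii) are natural in the pointed cubeset
$(X(E),p_E)$. So they form an isomorphism of condensed groups, natural in
$(X,p)$. The same argument applies to components.

For concrete $X$, Proposition~\ref{prop:simplices} presents the condensed set
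$P^\ast_nX$ as a finite limit of copies of the condensed sets of $n$-cubes and
of $(n+1)$-cubes, one for each $c_j$ and one for each $[c_j,c_l]$. A finite
limit of qcqs condensed sets is qcqs.
\end{proof}

\begin{remark}
As observed in \cite[Section~4]{BR}, the pointwise homotopy groups of a
condensed Kan complex are also the internal homotopy groups of the associated
condensed anima. Indeed, the latter are obtained by taking loop objects and
the $0$-truncation. Both operations preserve finite products of pointed anima,
and are therefore computed pointwise on $\Extr$.
\end{remark}

\end{document}
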